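\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{Peakedness without symmetry, and the mode of a sum of log-concave variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proschan's theorem says that a weighted sum of i.i.d.\ symmetric log-concave random variables becomes more peaked as the weights are made more equal. We determine, up to an absolute constant, what remains of this theorem without symmetry. Let $X_i$ be i.i.d.\ log-concave with standard deviation $\sigma$, and let $a$ be majorized by $b$. We show that both tails of $\sum a_iX_i$ lie below those of $\sum b_iX_i$ at all distances of at least $4\sqrt2\,\sigma\max|b_i|$ from the common mean. The constant cannot be lowered below $2$. The proof rests on a sharp analogue of Darroch's rule: every mode of a sum of independent log-concave variables is within $\sqrt3\max\sigma_i$ of the mean, where $\sigma_i$ are the standard deviations of the summands. The number of summands does not enter, and $\sqrt3$ is best possible. As a consequence, for every log-concave distribution, the probability that the sample mean errs by more than $\varepsilon$ decreases with the sample size $n$ once $n\geq4\sqrt2\,\sigma/\varepsilon$.
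\end{abstract}

\section{Main results and examples}

The purpose of this paper is to remove the assumption of symmetry from a classical comparison of weighted sums. Let $X_1,\ldots,X_n$ be i.i.d., and write $S_a=\sum a_iX_i$ for $a\in\R^n$. Proschan \cite{Proschan} showed that if the $X_i$ have a symmetric log-concave density, then equalizing the weights lowers both tails of $S_a$ at every distance from the mean. For skewed distributions this fails near the mean, and the problem is to find where it survives. That problem has been studied at length for gamma variables \cite{BDHP,DP,RS,Yu17}. As far as we know, it has remained open for general log-concave distributions.

We recall some terminology; see \cite{MOA}. For $a,b\in\R^n$ we write $a\prec b$, and say that $b$ \emph{majorizes} $a$, if $\sum a_i=\sum b_i$ and, for each $k$, the sum of the $k$ largest coordinates of $a$ is at most the corresponding sum for $b$. A function that preserves this order is \emph{Schur-convex}. We put $\|b\|_\infty=\max|b_i|$ and $\|b\|_2=(\sum b_i^2)^{1/2}$.

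A random variable is \emph{log-concave} if it has a density of the form $\mathrm{e}^{-V}$, with $V$ convex and possibly infinite. We always use the upper semicontinuous version of the density, and a \emph{mode} is any point at which it is largest. Log-concave variables have finite moments of all orders. We write $\sd(X)$ for the standard deviation.

The rest of this section states the two theorems, relates them to earlier work and draws some consequences. Section~\ref{sec:proofs} contains the proofs, except for three estimates that are deferred to the Appendix.

\begin{theorem}\label{thm:peak}
Let $X_1,\ldots,X_n$ be i.i.d.\ log-concave with standard deviation $\sigma$. Let $a,b\in\R^n$ with $a\prec b$. Then, for every $t\geq4\sqrt2\,\sigma\|b\|_\infty$,
\begin{align}
\Pr(S_a-ES_a>t)&\leq\Pr(S_b-ES_b>t),\label{upper}\\
\Pr(S_a-ES_a<-t)&\leq\Pr(S_b-ES_b<-t).\label{lower}
\end{align}
The statement becomes false if $4\sqrt2$ is replaced by a constant smaller than $2$.
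\end{theorem}

\begin{theorem}\label{thm:mode}
Let $X_1,\ldots,X_n$ be independent and log-concave, not necessarily identically distributed, and let $S=\sum X_i$. Then every mode $M$ of $S$ satisfies
\begin{equation}\label{mode}
|M-ES|\leq\sqrt3\,\max_i\sd(X_i).
\end{equation}
For each $n$, the constant $\sqrt3$ is best possible.
\end{theorem}

\begin{remark}
Both bounds depend on the largest summand, not on the spread of the sum. In Theorem~\ref{thm:peak} the distribution functions of $S_a$ and $S_b$ can cross only within $4\sqrt2\,\|b\|_\infty/\|b\|_2$ standard deviations of $S_b$ from the mean. For comparable weights this is of order $n^{-1/2}$. Log-concavity cannot be weakened to unimodality in Theorem~\ref{thm:mode}. Indeed, a sum of $n\geq1/\gamma$ independent gamma$(\gamma,1)$ variables has its mode at distance $1$ from its mean, while each summand has standard deviation $\sqrt\gamma$.
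\end{remark}

Theorem~\ref{thm:peak} should be compared with Proschan's result \cite{Proschan}.

\begin{theorem}\label{thm:proschan}
If the $X_i$ are i.i.d., log-concave and symmetric about zero, and $a\prec b$ in $\R_+^n$, then \eqref{upper} and \eqref{lower} hold for all $t>0$.
\end{theorem}

The extensions of Theorem~\ref{thm:proschan} to random vectors \cite{OT} and to non-identical distributions \cite{Ma} retain symmetry. For gamma variables, Bock, Diaconis, Huffer and Perlman \cite{BDHP} found explicit ranges of $t$ on which the comparison holds, and Roosta-Khorasani and Sz\'ekely \cite{RS} enlarged them; see also \cite{AHT,Hallman}. Diaconis and Perlman \cite{DP} conjectured that the two distribution functions cross only once. Yu \cite{Yu17} proved this for shape parameters of at least $1$, and disproved it for smaller shapes. These arguments use identities peculiar to the gamma family. Theorem~\ref{thm:peak} does not aim at the best constants for that family. It covers, in addition, the Weibull distributions with shape at least $1$, the beta distributions with both parameters at least $1$, and the Gumbel, half-normal, skew-normal and all other log-concave distributions.

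Theorem~\ref{thm:mode} is a continuous counterpart of the following rule of Darroch \cite{Darroch}.

\begin{theorem}\label{thm:darroch}
Every mode of a sum of independent Bernoulli variables is within distance $1$ of its mean.
\end{theorem}

For $n=1$, \eqref{mode} is an inequality of Johnson and Rogers \cite{JR}. Applied to $S$ itself, their inequality gives only $|M-ES|\leq\sqrt3\,\sd(S)$, a bound that grows like $\sqrt n$. For i.i.d.\ summands with a fixed distribution, the limiting behaviour of $M-ES$ was found by Hall \cite{Hall}. Theorem~\ref{thm:mode} holds for every $n$ and is uniform over the distributions of the summands.

Several ingredients of our proofs are borrowed. The reflection of two coordinates is Proschan's. Pr\'ekopa's theorem was used to obtain Schur monotonicity for weighted sums by Karlin and Rinott \cite{KR} and Yu \cite{Yu11}. The variable $Y$ in the proof of Theorem~\ref{thm:peak} is modelled on the zero-bias construction of Goldstein and Reinert \cite{GR}. The proof of Theorem~\ref{thm:mode} uses the Stein kernel and the localization method \cite{LS,FG}. Its new step is Proposition~\ref{prop:key}, which at the mode bounds $E(X_i\mid S=t)-EX_i$ by a multiple of its derivative in $t$. These derivatives add up to one.

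Taking $b=(1/n,\ldots,1/n,0)$ and $a=(1/(n+1),\ldots,1/(n+1))$ in Theorem~\ref{thm:peak} gives monotone convergence in the weak law of large numbers.

\begin{corollary}\label{cor:lln}
Let $\bar X_n$ be the mean of $n$ i.i.d.\ log-concave variables with mean $\mu$ and standard deviation $\sigma$. For each $\varepsilon>0$, the probabilities $\Pr(\bar X_n>\mu+\varepsilon)$ and $\Pr(\bar X_n<\mu-\varepsilon)$ are non-increasing in $n$ for $n\geq4\sqrt2\,\sigma/\varepsilon$.
\end{corollary}

The order $\sigma/\varepsilon$ is the right one. For standard exponential variables, with $\varepsilon\to0$ and $n\varepsilon\to\theta>0$, the Edgeworth expansion gives
\[
\Pr(\bar X_n>1+\varepsilon)=\frac12-\sqrt{\frac{\varepsilon}{2\pi}}\Bigl(\sqrt\theta+\frac1{3\sqrt\theta}\Bigr)+o(\sqrt\varepsilon),
\]
and the leading correction is increasing for $\theta<1/3$.

Theorem~\ref{thm:mode} also locates the median. For Bernoulli summands the corresponding result is due to Jogdeo and Samuels \cite{JS}.

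\begin{corollary}\label{cor:median}
Under the assumptions of Theorem~\ref{thm:mode}, the median of $S$ is within $\sqrt3\max_i\sd(X_i)$ of $ES$.
\end{corollary}

Two applications may be worth recording.
\begin{itemize}
\item Let $S_b$ be the loss on a portfolio of i.i.d.\ log-concave risks, and let $t$ be its quantile at a level $\pi$ with
\[
1/2+8\|b\|_\infty/\|b\|_2\leq\pi<1.
\]
The density of $S_b$ is at most $1/(\sigma\|b\|_2)$ \cite{Fradelizi}, so $t$ exceeds the median by at least $8\sigma\|b\|_\infty$. Since $8-\sqrt3>4\sqrt2$, Corollary~\ref{cor:median} shows that \eqref{upper} applies at $t-ES_b$. Hence no portfolio $a\prec b$ has a larger value-at-risk at level $\pi$. The condition on $\pi$ does not involve the distribution of the risks.
\item Suppose that the total expected life of a standby system is divided among components whose lifetimes come from one log-concave scale family. By \eqref{lower}, a more even division lowers the risk of failure before any deadline that is at least $4\sqrt2$ times the largest component standard deviation below the mean life.
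\end{itemize}

Two questions are left open. We have not found the best constant in Theorem~\ref{thm:peak}, which lies between $2$ and $4\sqrt2$. Nor do we know whether the crossing inside the remaining interval is unique for every log-concave distribution.

\section{Proofs}\label{sec:proofs}

We first deduce Theorem~\ref{thm:peak} from Theorem~\ref{thm:mode}, and then prove Theorem~\ref{thm:mode} independently. Two known facts are needed for the first step. One is Pr\'ekopa's theorem \cite{Prekopa}.

\begin{lemma}\label{lem:prekopa}
Marginals of log-concave functions are log-concave. In particular, a non-zero linear functional of a random vector with a log-concave density is log-concave, as is a sum of independent log-concave variables. The distribution function and the survival function of a log-concave variable are log-concave.
\end{lemma}

The other consists of moment bounds due to Bubeck and Eldan \cite{BE} and Eitan \cite{Eitan}, respectively.

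\begin{lemma}\label{lem:moments}
If $X$ is log-concave with mean $0$ and variance $1$, then $|EX^3|\leq2$ and $EX^4\leq9$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
We may assume that $X_1$ has mean $0$, variance $1$ and density $p$, and that $m=\|b\|_\infty>0$. Inequality \eqref{lower} is \eqref{upper} for the variables $-X_i$, so we consider only \eqref{upper}.

Up to permutations, one can pass from $a$ to $b$ by finitely many steps, each of which moves two coordinates apart and keeps their sum fixed \cite[Lemma 2.B.1]{MOA}. All intermediate vectors are majorized by $b$, and so lie in $[-m,m]^n$. Put
\[
U=\frac{X_1+X_2}2,\qquad D=\frac{X_1-X_2}2,\qquad R=\sum_{i\geq3}a_iX_i,
\]
where $|a_i|\leq m$. The sum with weights $(\alpha\pm\delta)/2$ on $X_1$ and $X_2$ is
\[
S(\delta)=\alpha U+\delta D+R.
\]
It suffices to show that, for $t\geq4\sqrt2\,m$, the probability $\Pr(S(\delta)>t)$ is non-decreasing in $\delta\in[0,2m-|\alpha|]$.

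Let $(U^*,D^*)$ have density proportional to $d^2p(u+d)p(u-d)$ on $\{(u,d):d>0\}$. Let $V$ be uniform on $(-1,1)$. Take $(U^*,D^*)$, $V$ and the $X_i$ to be independent, and define
\[
Y=\alpha U^*+\delta D^*V.
\]
Let $\phi$ be smooth, with $\phi'$ compactly supported. The pair $(U,D)$ has the same law as $(U,-D)$, and $ED^2=1/2$. Therefore
\begin{align}
\frac{\mathrm d}{\mathrm d\delta}E\phi(S(\delta))
&=\tfrac12E\bigl[D\{\phi'(\alpha U+R+\delta D)-\phi'(\alpha U+R-\delta D)\}\bigr]\notag\\
&=\delta E\bigl[D^2\phi''(\alpha U+R+\delta DV)\bigr]
=\frac\delta2\,E\phi''(Y+R).\label{deriv}
\end{align}

The vector $(U^*,D^*,D^*V)$ has density proportional to $d\,p(u+d)p(u-d)$ on the convex set $\{(u,d,z):|z|<d\}$. This density is log-concave. By Lemma~\ref{lem:prekopa}, $Y$ is log-concave for $\delta>0$.

With $\kappa=EX_1^3$ and $\nu=EX_1^4$, we have
\[
E(UD^2)=\frac\kappa4,\qquad E(U^2D^2)=\frac{\nu-1}8,\qquad ED^4=\frac{\nu+3}8.
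\]
It follows that
\begin{equation}\label{Ymoments}
EY=\frac{\alpha\kappa}2,\qquad
\Var Y=\frac{\nu-1-\kappa^2}4\,\alpha^2+\frac{\nu+3}{12}\,\delta^2.
\end{equation}
By Lemma~\ref{lem:moments}, both coefficients in $\Var Y$ are at most $(8-\kappa^2)/4$. Since $|\alpha|+\delta\leq2m$, we get
\[
|EY|\leq|\kappa|m,\qquad\Var Y\leq(8-\kappa^2)m^2.
\]
Each summand of $R$ has variance at most $m^2\leq(8-\kappa^2)m^2$. Theorem~\ref{thm:mode} now shows that every mode of $Y+R$ is at most
\[
\bigl(|\kappa|+\sqrt3\sqrt{8-\kappa^2}\bigr)m\leq4\sqrt2\,m,
\]
where the last step is the Cauchy--Schwarz inequality. Thus the density $f_\delta$ of $Y+R$ is non-increasing on $[t,\infty)$.

Choose $\phi$ non-decreasing, equal to $0$ on $(-\infty,t]$ and to $1$ on $[t+\eta,\infty)$. Integration by parts gives $\int\phi''f_\delta\geq0$. By \eqref{deriv}, $E\phi(S(\delta))$ is non-decreasing in $\delta$. Letting $\eta\downarrow0$ proves \eqref{upper}.

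For the last assertion, let the $X_i+1$ be standard exponential, so that $\kappa=2$. Take $\alpha=2$ and fix $t\in(0,2)$. For the moment replace $R$ by $\sqrt s\,Z$, where $Z$ is standard normal with density $\varphi$. Then \eqref{deriv} yields
\[
\frac{\mathrm d}{\mathrm d\delta}\Pr(S(\delta)>t)=-\frac\delta2f_\delta'(t)
=-\frac{\delta}{2s^{3/2}}\,E\Bigl[(Y-t)\,\varphi\Bigl(\frac{Y-t}{\sqrt s}\Bigr)\Bigr].
\]
At $\delta=0$ the last expectation tends to $\varphi(0)(2-t)>0$ as $s\to\infty$, by \eqref{Ymoments}. Fix $s$ so large that it is positive. By continuity, $\Pr(S(\delta)>t)<\Pr(S(0)>t)$ for all small $\delta>0$. By the central limit theorem, the strict inequality persists when $\sqrt s\,Z$ is replaced by $\sqrt{s/N}\,(X_3+\cdots+X_{N+2})$ with $N$ large. So \eqref{upper} fails at $t$ for a pair $a\prec b$ with $\|b\|_\infty=1+\delta/2$. Here $t/\|b\|_\infty$ can be made arbitrarily close to $2$.
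\end{proof}

The proof of Theorem~\ref{thm:mode} needs two further known results. The first is the inequality of Johnson and Rogers \cite{JR}.

\begin{lemma}\label{lem:JR}
If $W$ has finite variance and a density that is non-decreasing to the left of $w$ and non-increasing to the right of $w$, then $|w-EW|\leq\sqrt3\,\sd(W)$.
\end{lemma}

The second is the one-dimensional case of the localization theorem of Fradelizi and Gu\'edon \cite{FG}. They show that, among log-concave probability measures on a compact interval that give a continuous function $k$ a non-negative integral, a continuous linear functional attains its maximum at a measure of one of two kinds. It is either a point mass, or a measure with log-affine density on a subinterval that gives $k$ integral zero. We use this in the following form.

\begin{lemma}\label{lem:local}
Let $h$ and $k$ be continuous on a compact interval $K$. Suppose that
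\begin{enumerate}
\item[(i)] $h(x)\leq0$ whenever $k(x)\geq0$;
\item[(ii)] $\int_u^vh(x)\mathrm e^{\beta x}\dd x\leq0$ whenever $[u,v]\subset K$, $\beta\in\R$ and $\int_u^vk(x)\mathrm e^{\beta x}\dd x=0$.
\end{enumerate}
Then $\int_Khg\leq0$ for every log-concave function $g$ with $\int_Kkg\geq0$.
\end{lemma}

Call a density \emph{regular} if it is the convolution of a log-concave density with a normal density. A regular density $p$ is positive, log-concave and real analytic, and both $p$ and $p'$ decay exponentially. By analyticity, $\log p$ is not affine on any interval. Hence $p'$ has a single zero, at the mode. Reflections and convolutions of regular densities are regular.

\begin{proposition}\label{prop:key}
Let $p$ be a regular density with mean $0$ and standard deviation $\sigma$. Let $g$ be a positive, bounded, log-concave function on $\R$ such that $\int p'g=0$. Then
\begin{equation}\label{key}
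\Bigl|\int xp(x)g(x)\dd x\Bigr|\leq\sqrt3\,\sigma\int\bigl(xp(x)\bigr)'g(x)\dd x.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mode}]
Lemma~\ref{lem:JR} covers $n=1$, so let $n\geq2$. Write $f$ for the density of $S$, and $\sigma_*=\max\sd(X_i)$.

Suppose first that each $X_i$ has mean $0$ and a regular density $p_i$. Let $f_i$ be the density of $S-X_i$, and put
\[
u_i(t)=\int xp_i(x)f_i(t-x)\dd x=f(t)\,E(X_i\mid S=t).
\]
Then $\sum u_i(t)=tf(t)$ for all $t$. Since $f'(M)=0$, we obtain
\begin{equation}\label{sums}
\sum u_i(M)=Mf(M),\qquad\sum u_i'(M)=f(M).
\end{equation}
The function $g(x)=f_i(M-x)$ is positive, bounded and log-concave. Moreover,
\[
\int p_i'g=f'(M)=0,\qquad\int(xp_i)'g=u_i'(M).
\]
Proposition~\ref{prop:key} therefore gives $|u_i(M)|\leq\sqrt3\,\sd(X_i)\,u_i'(M)$. In particular $u_i'(M)\geq0$, so $\sd(X_i)$ may be replaced by $\sigma_*$. Summing over $i$ and using \eqref{sums}, we find that $|M|\leq\sqrt3\,\sigma_*$.

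In general, add to each $X_i$ an independent centred normal variable, and let its variance tend to zero. By the regular case, the distribution function of $S$ is convex to the left of the interval $[ES-\sqrt3\sigma_*,ES+\sqrt3\sigma_*]$ and concave to the right of it. So $f$ has at least one mode in this interval.

Now let $M$ be any mode. Multiply the density of each $X_i$ by $\mathrm e^{\eta x}$, with $\eta>0$ small, and renormalize. The new summands are log-concave, and their sum has density proportional to $\mathrm e^{\eta x}f(x)$. All modes of this density are at least $M$. Apply the preceding paragraph to the new summands and let $\eta\downarrow0$. Their means and variances converge to the original ones, so $M\leq ES+\sqrt3\sigma_*$. The lower bound follows by reflection.

Finally, let $X_1$ be uniform on $(-\sqrt3,\sqrt3)$, and let the other summands be uniform on $(-\eta,\eta)$. For small $\eta$ we have $\sigma_*=1$, and $\sqrt3-(n-1)\eta$ is a mode of $S$. Thus the constant cannot be improved.
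\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $c=\sqrt3\,\sigma$, and let $M$ now denote the mode of $p$. Define
\[
h(x)=xp(x)-c\,(xp(x))'=(x-c)p(x)-cxp'(x).
\]
It is enough to prove that $\int hg\leq0$. Replacing $p(x)$ and $g(x)$ by $p(-x)$ and $g(-x)$ then gives the other half of \eqref{key}.

Introduce the Stein kernel $\tau$ of $p$, and a companion function $\psi$, by
\[
\tau(x)=\frac1{p(x)}\int_x^\infty yp(y)\dd y,\qquad\psi(x)=\tau(x)+cx.
\]
Since $p$ has mean zero, $\tau>0$. Also,
\begin{equation}\label{hpsi}
h=-(\psi p)'.
\end{equation}
The following two facts are established in the Appendix.

\begin{claim}\label{claim1}
The number $r=p(M)^{-1}\int_M^\infty p$ satisfies $r\leq c-M\leq2c$.
\end{claim}

\begin{claim}\label{claim2}
The function $\psi$ is non-decreasing on $(-\infty,M]$, and $\psi(x)\geq\psi(M)$ for $x\geq M$.
\end{claim}

We begin by reducing to exponential functions on intervals. The function $p'g$ is positive to the left of $M$, negative to the right, and has integral zero. So there are compact intervals $K=[u_0,v_0]$, increasing to $\R$, with $\int_Kp'g=0$. By dominated convergence, it suffices to show that $\int_Khg\leq0$.

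Apply Lemma~\ref{lem:local} to the functions
\[
h+cu_0p'=(x-c)p-c(x-u_0)p'\qquad\text{and}\qquad k=p'.
\]
Condition (i) holds because $p'(x)\geq0$ implies $x\leq M\leq c$. The added multiple of $p'$ changes neither $\int_Khg$ nor the integrals in (ii). It therefore remains to prove that
\begin{equation}\label{needle}
\int_u^vp'(x)\mathrm e^{\beta x}\dd x=0\quad\Longrightarrow\quad
I:=\int_u^vh(x)\mathrm e^{\beta x}\dd x\leq0
\end{equation}
for $u<v$.

The hypothesis of \eqref{needle} forces $u<M<v$. Put $q(x)=p(x)\mathrm e^{\beta x}$. Integration by parts and \eqref{hpsi} give
\begin{align}
q(v)&=q(u)+\beta\int_u^vq,\label{balance}\\
I&=\psi(u)q(u)-\psi(v)q(v)+\beta\int_u^v\psi q.\notag
\end{align}
If $\beta\leq0$, we use \eqref{balance} to eliminate $q(u)$ and get
\[
I=\{\psi(u)-\psi(v)\}q(v)+|\beta|\int_u^v\{\psi(u)-\psi(x)\}q(x)\dd x.
\]
By Claim~\ref{claim2}, $\psi\geq\psi(u)$ on $[u,\infty)$. Hence $I\leq0$.

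Suppose that $\beta>0$. Eliminating $q(v)$ instead, we have
\[
I=\{\psi(u)-\psi(v)\}q(u)+\beta\int_u^v\{\psi(x)-\psi(v)\}q(x)\dd x.
\]
By Claim~\ref{claim2}, $\psi\leq\psi(v)$ on $(-\infty,M]$. Discarding the corresponding terms and integrating by parts once more, we obtain
\begin{align}
I&\leq\beta\int_M^v\{\psi(x)-\psi(v)\}p(x)\mathrm e^{\beta x}\dd x\notag\\
&=\int_M^v\{h(x)+\psi(v)p'(x)\}\bigl(\mathrm e^{\beta x}-\mathrm e^{\beta M}\bigr)\dd x.\label{right}
\end{align}

We now rescale $[M,v]$ to the unit interval. Let $\ell=v-M$ and $L=\beta\ell$, and set
\[
x=M+\ell w,\qquad\rho(w)=\frac{p(M+\ell w)}{p(M)},\qquad A=\int_0^1\rho.
\]
Since $\ell A\leq r$, Claim~\ref{claim1} gives $x-c\leq\ell(w-A)$ and $c\geq\ell A/2$. Moreover, $\psi(v)\geq cv$, and $p'\leq0$ on $[M,v]$. On this interval, therefore,
\begin{align}
h(x)+\psi(v)p'(x)&\leq(x-c)p(x)+c(v-x)p'(x)\notag\\
&\leq\ell\,p(M)\Bigl\{(w-A)\rho(w)+\frac A2(1-w)\rho'(w)\Bigr\}.\label{pointwise}
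\end{align}
From \eqref{balance} we also have $\beta\int_M^vq\leq q(v)$, that is,
\begin{equation}\label{constraint}
L\int_0^1\rho(w)\mathrm e^{Lw}\dd w\leq\rho(1)\mathrm e^L.
\end{equation}
The last estimate proved in the Appendix is the following.

\begin{claim}\label{claim3}
Let $\rho$ be a positive, strictly decreasing, continuously differentiable, log-concave function on $[0,1]$ with $\rho(0)=1$, and let $A=\int_0^1\rho$. If $L>0$ satisfies \eqref{constraint}, then
\begin{equation}\label{c3}
\int_0^1\Bigl\{(w-A)\rho(w)+\frac A2(1-w)\rho'(w)\Bigr\}\frac{\mathrm e^{Lw}-1}{L}\dd w\leq0.
\end{equation}
\end{claim}

Since $\mathrm e^{\beta x}-\mathrm e^{\beta M}=\mathrm e^{\beta M}(\mathrm e^{Lw}-1)$, the inequalities \eqref{right}, \eqref{pointwise} and \eqref{c3} together give $I\leq0$. This proves \eqref{needle}.
\end{proof}

\begin{remark}
Claim~\ref{claim3} is needed because $\psi$ can fail to be monotone to the right of $c$. This happens, for example, near a distant and abrupt drop of the density. The constraint \eqref{constraint} prevents $g$ from placing much weight there.
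\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:median}]
Let $t=ES+\sqrt3\,\sigma_*$, and let $Z$ be standard normal and independent of $S$. Write $F_s$ for the distribution function of $S+\sqrt s\,Z$. The variable $\sqrt s\,Z$ is a sum of independent centred normal variables with standard deviations at most $\sigma_*$. So Theorem~\ref{thm:mode} gives $F_s''(t)\leq0$ for all $s>0$. By the heat equation, $\partial_sF_s(t)=F_s''(t)/2\leq0$. Since $F_s(t)\to1/2$ as $s\to\infty$, it follows that $\Pr(S\leq t)\geq1/2$. Reflection gives the other bound.
\end{proof}

\appendix
\section*{Appendix: Proofs of Claims 1--3}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In the proofs of Claims~\ref{claim1} and~\ref{claim2}, $X$ has density $p$ and distribution function $F$. We use the fact that a $1$-Lipschitz map does not increase the variance. This follows from $2\Var X=E(X-X')^2$, where $X'$ is an independent copy of $X$.

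\begin{proof}[Proof of Claim~\ref{claim1}]
Lemma~\ref{lem:JR} gives $M\geq-c$, which is the second inequality. For the first, define
\[
T(x)=x\quad(x\leq M),\qquad T(x)=M+\frac1{p(M)}\int_M^xp\quad(x>M).
\]
Then $T$ is $1$-Lipschitz and $T(x)\leq x$. The density of $T(X)$ equals $p$ on $(-\infty,M]$, equals $p(M)$ on $[M,M+r]$, and vanishes beyond. Lemma~\ref{lem:JR} thus applies at the point $M+r$, and yields
\[
M+r\leq ET(X)+\sqrt3\,\sd(T(X))\leq c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim2}]
From $(\tau p)'=-xp$ we get
\begin{equation}\label{psiprime}
\psi'(x)=c-x-\tau(x)p'(x)/p(x).
\end{equation}
Let $x\leq M$. Since $EX=0$, we have
\[
\tau(x)p(x)=F(x)\,E(-X\mid X\leq x)>0.
\]
Log-concavity of $F$ means that $p'F\leq p^2$. Hence
\begin{equation}\label{taubound}
\tau(x)p'(x)/p(x)\leq E(-X\mid X\leq x)=-x+E(x-X\mid X\leq x).
\end{equation}
The map $T(y)=F^{-1}(F(x)F(y))$ carries the law of $X$ to its conditional law given $X\leq x$. It satisfies $T(y)\leq y$, and $p/F$ is non-increasing, so
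\[
0\leq T'(y)=\frac{(p/F)(y)}{(p/F)(T(y))}\leq1.
\]
The conditional law therefore has standard deviation at most $\sigma$. Its density increases up to $x$ and then vanishes. Lemma~\ref{lem:JR} gives $E(x-X\mid X\leq x)\leq c$. By \eqref{psiprime} and \eqref{taubound}, $\psi'(x)\geq0$.

For $M\leq x\leq c$, the inequality $\psi'(x)\geq0$ is immediate from \eqref{psiprime}. For $x\geq c$ we have $\psi(x)\geq c^2$. So it only remains to show that $\psi(M)\leq c^2$.

Log-concavity of $1-F$ gives $\Pr(X>M+y\mid X>M)\leq\mathrm e^{-y/r}$ for $y\geq0$. Together with Claim~\ref{claim1}, this shows that
\[
E(X\mid X>M)\leq M+r\leq c.
\]
Consequently $\tau(M)=r\,E(X\mid X>M)\leq rc\leq(c-M)c$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim3}]
All integrals are over $[0,1]$. Put
\[
J=\int w^2\rho,\qquad H(w)=\frac{\mathrm e^{Lw}-1}{L}-w=\sum_{k\geq2}\frac{L^{k-1}w^k}{k!}.
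\]
Because $\rho'\leq0$ and $H\geq0$,
\[
\int(1-w)(w+H)\rho'\leq\int(1-w)w\rho'=2\int w\rho-A.
\]
The left side of \eqref{c3} is therefore at most $J-A^2/2+\int(w-A)H\rho$. We shall prove that
\begin{equation}\label{two}
J\leq\frac9{20}A^2\qquad\text{and}\qquad\int(w-A)H\rho\leq\frac J9.
\end{equation}
These two bounds give \eqref{c3}, since $(10/9)(9/20)=1/2$.

\emph{The first bound in \eqref{two}.} Choose $\theta>0$ with $\int\mathrm e^{-\theta w}=A$. The function $\log\rho(w)+\theta w$ is concave and vanishes at $0$. So $\rho(w)-\mathrm e^{-\theta w}$ is first non-negative and then non-positive, and its integral is zero. It follows that
\[
J\leq\int w^2\mathrm e^{-\theta w}=\frac{2\mathrm e^{-\theta}}{\theta^3}\sum_{k\geq3}\frac{\theta^k}{k!},
\qquad\text{while}\qquad
A^2=\frac{2\mathrm e^{-\theta}}{\theta^3}\sum_{j\geq1}\frac{\theta^{2j+1}}{(2j)!}.
\]
In the first series, bound each even power by $\theta^{2j}\leq\frac54\theta^{2j-1}+\frac15\theta^{2j+1}$. The coefficient of $\theta^3$ becomes $7/32$, which is less than $(9/20)/2!$. For $j\geq2$, the coefficient of $\theta^{2j+1}$ becomes
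\[
\frac1{(2j)!}\Bigl\{\frac1{2j+1}+\frac15+\frac5{4(2j+1)(2j+2)}\Bigr\}
\leq\frac{53}{120}\cdot\frac1{(2j)!}<\frac9{20}\cdot\frac1{(2j)!}.
\]
This proves the first bound.

\emph{A lower bound for $A$.} Let $s=-\log\rho(1)$. By log-concavity, $\rho(w)\geq\mathrm e^{-sw}$. So \eqref{constraint} implies
\[
L\int\mathrm e^{(s-L)y}\dd y\leq1.
\]
The left side is strictly increasing in $s$. At $s=1/L$ it equals $1$ if $L=1$. Otherwise it equals $(\mathrm e^z-1)/(L^{-2}-1)$, where $z=1/L-L$. This ratio is at least $1$, because $z$ has the same sign as $-2\log L$ and $|z|\geq2|\log L|$. Hence $s\leq1/L$, and $A\geq\int\mathrm e^{-w/L}$.

For $y\geq0$ we have $(6-4y+y^2)\mathrm e^y\geq6+2y$. Indeed, the two sides agree to first order at $0$, and the second derivative of their difference is $y^2\mathrm e^y$. Equivalently,
\[
\frac{1-\mathrm e^{-y}}y\geq1-\frac{3y}{6+2y}\qquad(y>0).
\]
Taking $y=1/L$ gives
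\begin{equation}\label{Abound}
1-A\leq\frac3{6L+2}.
\end{equation}

\emph{The second bound in \eqref{two}.} The function $\rho$ is decreasing, whereas $w$ and $H(w)/w^2$ are increasing. Chebyshev's integral inequality, applied with the weights $H(w)$ and $w^2$ respectively, gives
\[
\int(w-A)H\rho\leq\frac{\int H\rho}{\int H}\int(w-A)H
\qquad\text{and}\qquad
\frac{\int H\rho}{\int H}\leq3J.
\]
It is thus enough to show that $\int(w-A)H\leq1/27$. Integrating term by term and using \eqref{Abound}, we obtain
\begin{align*}
(6L+2)\int(w-A)H
&=(6L+2)\sum_{k\geq2}\frac{L^{k-1}}{(k+1)!}\Bigl(1-A-\frac1{k+2}\Bigr)\\
&\leq\sum_{k\geq2}\frac{(3k+4-6L)L^{k-1}}{(k+2)!}\\
&=\frac5{12}L-\sum_{k\geq3}\frac{3k+8}{(k+2)!}L^{k-1}
\leq\frac5{12}L-\frac{17}{120}L^2.
\end{align*}
The last expression is at most $(6L+2)/27$, because the quadratic $\frac{17}{120}L^2-\frac7{36}L+\frac2{27}$ has discriminant $\frac{49}{1296}-\frac{17}{405}<0$. This completes the proof of \eqref{two}.
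\end{proof}

\end{document}
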